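\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title{Finite and Infinite Gauge Formulations\\ of the Quantum Mechanics of the Majorana Particle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arod\'z has rewritten the quantum mechanics of the massless Majorana particle as a gauge theory of unconstrained real bispinors on the light cone. We give this theory a local space-time form valid for every mass. Its gauge transformations have an infinite chain of redundancies, and we prove that this is unavoidable. An odd number of Majorana particles has no local description by finitely many real Klein--Gordon fields, whatever constraints and gauge parameters are used, even if Lorentz covariance is given up. The obstruction is a Stiefel--Whitney class. For an even number of particles the chain can be terminated covariantly. Both results belong to a complete classification for all masses and finite spins. In particular, a finite covariant formulation exists if and only if each half-integer spin occurs an even number of times.
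\end{abstract}

\section{Introduction}

Covariant descriptions of particles often use more variables than there are physical states. The photon is the familiar example. Its four-potential can be taken to solve the wave equation. It then obeys one constraint, the Lorenz condition, and it is defined up to the gradient of one scalar solution. The gradient of a nonconstant scalar does not vanish, so no further variables are needed.

Arod\'z \cite{A1} found a gauge structure also for the massless Majorana particle, within the real quantum mechanics developed in \cite{A2,A3}. He wrote the amplitudes of the wave function as $v_\pm=i\gamma^\mu p_\mu w_\pm$. The real bispinors $w_\pm$ are arbitrary functions on the light cone, defined up to terms $i\gamma^\mu p_\mu\chi_\pm$. In \cite{A1}, and later in \cite{A4}, this symmetry is regarded as a feature of the massless case. It differs from that of the photon in one respect. The parameters $\chi_\pm$ have the same redundancy as $w_\pm$, and so on without end. One may ask whether a better choice of variables would remove this chain.

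In this paper we answer that question for all local choices of variables, and for all masses and finite spins. For a single Majorana particle, massive or massless, no choice removes the chain. For two such particles it can be terminated. The general result is Theorem 1 in Section 3.

Several ingredients are known. Potentials modulo gauge for massless fields go back to Penrose \cite{Pen}, see also \cite{EPW}. Feynman and Gell-Mann \cite{FG} described the massive Dirac particle by an unconstrained solution of a second order equation. Second order formalisms for neutral fermions need an additional reality condition \cite{Esp}. Infinite towers of ghosts occur in particular BRST treatments of spinors \cite{Sie}, while finite BRST systems are available for massless bosons \cite{AGT}. Marcus and Schwarz \cite{MS} used a counting of representations to argue against covariant formulations of self-dual tensors, and Section 4.1 is in that spirit. In algebra, the chain above is a periodic resolution of the kind studied by Eisenbud \cite{Eis}, and the relation of Clifford modules to the $K$-theory of quadrics is classical \cite{Swa}. Our existence proof adapts the method of Thomason and Trobaugh \cite{TT} and uses a theorem of Thomason \cite{Tho}. To our knowledge, the obstruction for the Majorana particle and the classification have not been given before.

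We put $c=\hbar=1$ and take the metric $(1,-1,-1,-1)$. The Dirac matrices are imaginary, so $\Gamma^\mu=i\gamma^\mu$ act in the space $S=\R^4$ of real bispinors and obey $\{\Gamma^\mu,\Gamma^\nu\}=-2\eta^{\mu\nu}$. A \emph{Lorentz module} is a finite-dimensional real representation of $G=SL(2,\C)$, regarded as a real group. For a real vector space $V$, we denote by $\K(V)$ the smooth $V$-valued solutions of $(\Box+m^2)\phi=0$, where $m\ge0$. A \emph{local operator} is a differential operator $P(\partial)$ with constant real coefficients. It acts on a mode $e^{kx}v$, where $kx=k_\mu x^\mu$, by the matrix $P(k)$.

Section 2 presents the spinorial gauge theory in space-time. In Section 3 we define general gauge formulations and state the theorem. The obstructions are derived in Section 4, and finite formulations are constructed in Section 5. Section 6 contains remarks.

\section{The Majorana bispinors and their potentials}

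Let $\Delta_\pm=\Gamma^\mu\partial_\mu\pm m$. The wave function of the Majorana particle is a real solution of $\Delta_-\psi=0$. Because
\begin{equation}
\Delta_+\Delta_-=\Delta_-\Delta_+=-(\Box+m^2),
\end{equation}
every $\phi\in\K(S)$ gives a wave function, which is unchanged by a gauge transformation:
\begin{equation}\label{pot}
\psi=\Delta_+\phi,\qquad \phi\to\phi+\Delta_-\chi,\qquad \chi\in\K(S).
\end{equation}

Every smooth wave function is obtained in this way. Given $\psi$, let $\phi\in\K(S)$ have the initial data $\phi=0$ and $\partial_t\phi=-\Gamma^0\psi$ at $t=0$. Then $\Delta_+\phi$ solves the Dirac equation and equals $\psi$ at $t=0$, hence at all times. The same argument with $m$ replaced by $-m$ shows that $\Delta_+\phi=0$ implies $\phi=\Delta_-\chi$. Thus we have the exact sequence
\begin{equation}\label{tower}
\cdots\xrightarrow{\Delta_-}\K(S)\xrightarrow{\Delta_+}\K(S)\xrightarrow{\Delta_-}\K(S)\xrightarrow{\Delta_+}\{\psi:\Delta_-\psi=0\}\to0 .
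\end{equation}
We call it the \emph{spinorial tower}. The scalar product $\int d^3x\,(\Delta_+\phi_1)^T\Delta_+\phi_2$ is gauge invariant, and its null vectors are exactly the pure gauges. The gauge classes of finite norm therefore give, after completion, the real Hilbert space of the particle.

For $m=0$ this is the theory of \cite{A1}. Indeed, put $px=|\mathbf p|t-\mathbf p\mathbf x$ and
\begin{equation}
\phi(x)=\frac{1}{(2\pi)^{3/2}}\int\frac{d^3p}{|\mathbf p|}\;i\gamma_5\left(e^{-i\gamma_5px}w_-(\mathbf p)-e^{i\gamma_5px}w_+(\mathbf p)\right).
\end{equation}
Then $\Delta_+\phi$ is the expansion (5.4) of \cite{A1} with $v_\pm=i\gamma^\mu p_\mu w_\pm$.

The tower is also exact mode by mode. The nonconstant exponential solutions of the Klein--Gordon equation are labeled by the complex shell
\begin{equation}
\Sigma=\{k\in\C^4:\ k^2+m^2=0,\ k\ne0\}.
\end{equation}
Plane waves have $k=-ip$ with $p$ a physical four-momentum. For $k\in\Sigma$ choose a vector $a$ with $a\cdot k\neq0$. The identity
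\[
(\Gamma\cdot a)\,\Delta_\pm(k)+\Delta_\mp(k)\,(\Gamma\cdot a)=-2\,a\cdot k
\]
shows that $\ker\Delta_\pm(k)=\im\Delta_\mp(k)$. The two matrices have equal rank, since $\gamma_5\Delta_+(k)\gamma_5=-\Delta_-(k)$. Hence the polarization space
\begin{equation}
N(k)=\ker\Delta_-(k)
\end{equation}
is two-dimensional at every $k\in\Sigma$.

\section{The gauge formulations}

\subsection{Multiplets of neutral particles}

The complexified group $G_\C=SL(2,\C)\times SL(2,\C)$ acts transitively on $\Sigma$. Since our fields are real, it is convenient to use a real base point,
\begin{equation}
k_*=(\kappa,0,0,\sqrt{\kappa^2+m^2}),\qquad\kappa>0 .
\end{equation}
Its stabilizer $H\subset G$ is conjugate to $SL(2,\R)$ if $m>0$. If $m=0$, it is the double cover of the Euclidean group of the plane. In both cases $H$ contains the group $U(1)$ of rotations about the third axis.

The irreducible real algebraic representations $E_s$ of $H$ are labeled by $s=0,\frac12,1,\dots$. For $m>0$ we have $E_s=\mathrm{Sym}^{2s}\R^2$. For $m=0$ the translations act trivially, $E_0$ is a line, and $E_s$ with $s>0$ is a plane which turns by the angle $s\theta$ under the rotation by $\theta$. With $\chi_s(\theta)=\sum_{h=-s}^{s}e^{ih\theta}$, their $U(1)$ characters are
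\begin{equation}\label{char}
e_s=\chi_s\quad(m>0),\qquad\quad e_0=1,\quad e_s=2\cos s\theta\ \ (s>0)\quad(m=0).
\end{equation}
For a given mass these functions are linearly independent. Each $E_s$ is contained in a Lorentz module, for example in $\mathrm{Sym}^{2s}\C^2$ regarded as a real space.

A \emph{multiplet} is an $H$-invariant subspace $E\cong\bigoplus_s n_sE_s$ of a Lorentz module $U$. It defines a bundle of polarization spaces over $\Sigma$, also denoted by $E$:
\[
E(gk_*)=g\,(E\otimes\C)\subset U\otimes\C,\qquad g\in G_\C .
\]
The wave functions are real superpositions of plane waves with amplitudes in $E(-ip)$. The complexified little group of $p$ is conjugate to $H_\C$. It follows that the wave functions carry, as real representations, the Wigner representations of $n_s$ neutral particles of spin $s$. For $m=0$ and $s>0$, one particle means the pair of helicities $\pm s$. The space $N(k_*)$ is a real plane with weights $\pm\frac12$, so the Majorana particle is $E_{1/2}$. The Dirac particle is $2E_{1/2}$.

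\subsection{The classification}

A \emph{gauge formulation} of $E$ consists of finite-dimensional real spaces $V^j$, $j\in\mathbb Z$, and local operators
\[
d_j:\K(V^j)\to\K(V^{j+1}),\qquad F:\K(V^0)\to\K(U),
\]
with $d_{j+1}d_j=0$ and $Fd_{-1}=0$, such that at every $k\in\Sigma$
\begin{equation}\label{def}
\begin{gathered}
\ker d_j(k)=\im d_{j-1}(k)\quad\text{for } j\ne0,\\
F(k):\ \ker d_0(k)/\im d_{-1}(k)\to E(k)\quad\text{is an isomorphism.}
\end{gathered}
\end{equation}
The potentials take values in $V^0$, the gauge parameters in $V^{-1}$, their redundancies in $V^{-2}$, and so on. The equation $d_0\phi=0$ is the constraint, and $V^2,V^3,\dots$ account for identities among the constraints. The wave function is $F\phi$. No bound is imposed on the orders of the operators.

The formulation is \emph{finite} if only finitely many $V^j$ are nonzero. It is \emph{covariant} if the $V^j$ are Lorentz modules and all the operators commute with Lorentz transformations. In the covariant case, transitivity shows that (\ref{def}) holds on all of $\Sigma$ once it holds at a single physical momentum.

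The sum of the ranks of $d_{j-1}(k)$ and $d_j(k)$ does not depend on $k$. Both ranks are lower semicontinuous, so both are constant. Consequently $F$ identifies gauge classes of smooth wave packets, supported away from $p=0$, with such packets of wave functions. Pulling back the scalar product gives an equivalent quantum mechanics, as in Section 2.

Here are three covariant examples. The photon has the finite formulation $\R\to\R^{1,3}\to\R$, given by the gradient and the divergence, with $F$ the field strength. The spinorial tower is an infinite formulation without constraints. Finally, two \emph{massive} Majorana particles have the Feynman--Gell-Mann formulation, in which $V^0=S$ is the only nonzero space and
\begin{equation}\label{FG}
F\phi=(\Delta_+\phi,\ \Delta_+i\gamma_5\phi).
\end{equation}
Indeed, $F(k)u=0$ gives $\Delta_+(k)u=\Delta_-(k)u=0$, that is $mu=0$. So for $m>0$ the matrix $F(k)$ maps $\C^4$ isomorphically onto $N(k)\oplus N(k)$. This formula fails for $m=0$.

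Let $\nu$ be the number of polarizations with positive half-integer helicity:
\begin{equation}\label{nu}
\nu=\sum_{s=\frac12,\frac32,\dots}c_sn_s,\qquad
c_s=\begin{cases}1,&m=0,\\ s+\frac12,&m>0.\end{cases}
\end{equation}

\begin{theorem}
Let $E=\bigoplus_sn_sE_s$ be a multiplet of mass $m\ge0$.
\begin{itemize}
\item[(a)] $E$ has a finite covariant gauge formulation if and only if $n_s$ is even for every half-integer $s$.
\item[(b)] $E$ has a finite gauge formulation, covariant or not, if and only if $\nu$ is even.
\item[(c)] Let $E$ consist of $n$ Majorana particles. If $n$ is odd, every gauge formulation is infinite. If $n$ is even, then for every $\ell\geq 1$ there is a finite covariant formulation without constraints which coincides with $n$ copies of the spinorial tower in degrees $0,-1,\dots,-\ell$.
\end{itemize}
\end{theorem}

\section{The obstructions}

\subsection{The covariant case}

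Suppose that a finite covariant formulation is given. The matrices $d_j(k_*)$ and $F(k_*)$ are real and commute with $U(1)$. Taking the alternating sum of characters in (\ref{def}) we obtain
\begin{equation}\label{euler}
\sum_sn_se_s=\sum_j(-1)^j\operatorname{ch}V^j .
\end{equation}
An irreducible Lorentz module has the complexification $(a,a)$, or $(a,b)\oplus(b,a)$ with $a\ne b$. Its character is $\chi_a^2$ or $2\chi_a\chi_b$, respectively. The first contains only integer weights. Therefore every half-integer weight $h>0$ has even multiplicity on the right of (\ref{euler}). On the left its multiplicity is $n_h$ for $m=0$, and $n_h+n_{h+1}+\dots$ for $m>0$. In both cases all $n_s$ with half-integer $s$ must be even. This proves necessity in (a).

\subsection{The general case}

Without covariance there are no characters to compare, and we use topology instead. Consider the real exponential modes with $k$ on the sphere
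\begin{equation}\label{sphere}
S^2_\kappa=\{k\in\R^4:\ k_0=\kappa,\ \mathbf k^2=\kappa^2+m^2\}\subset\Sigma .
\end{equation}
On this sphere the matrices of any gauge formulation are real, and the real vectors in $E(k)$ form a real bundle $E_\R$. The ranks are constant, so kernels and images are real vector bundles too. If the formulation is finite, taking orthogonal complements in (\ref{def}) gives
\begin{equation}\label{stable}
E_\R\oplus\bigoplus_{j\ \mathrm{odd}}V^j\ \cong\ \bigoplus_{j\ \mathrm{even}}V^j ,
\end{equation}
where the $V^j$ stand for trivial bundles. By the Whitney formula \cite{Mil}, the second Stiefel--Whitney class $w_2(E_\R)\in H^2(S^2_\kappa,\mathbb Z_2)=\mathbb Z_2$ must vanish.

Let us compute this class. The sphere is the orbit $SU(2)/U(1)$ of $k_*$, and $E_\R$ is the bundle associated with the $U(1)$ representation $E$. That representation is a sum of trivial lines and of planes with weights $\pm h$, $h>0$. Such a plane gives the $2h$-th power of the Hopf bundle, whose Euler number is $\pm2h$. Its class $w_2$ is $2h$ modulo 2. On the sphere $w_1=0$, so $w_2$ is additive, and
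\begin{equation}
w_2(E_\R)=\nu\pmod 2 .
\end{equation}
This proves necessity in (b). For $n$ Majorana particles $\nu=n$, whatever the mass, which gives the first statement in (c).

\section{The finite formulations}

We now show that there are no other obstructions. The argument uses standard facts about coherent sheaves and derived categories.

\subsection{A criterion}

Let $X$ be the algebraic variety over $\R$ defined by $k^2+m^2=0$, with the origin removed when $m=0$. Its complex points form $\Sigma$. It is smooth, quasi-affine and three-dimensional. We treat two cases at once. In the first, $\mathcal C$ is the abelian category of coherent sheaves on $X$, and a \emph{trivial bundle} is $V\otimes\cO$ with $V$ a finite-dimensional real space. In the second, the covariant case, $\mathcal C$ consists of the $G$-equivariant coherent sheaves, and $V$ is a Lorentz module. In both cases the following three facts hold.

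(i) \emph{Every object is a quotient of a trivial bundle.} On a quasi-affine variety a coherent sheaf is generated by finitely many global sections. In the covariant case these lie in a finite-dimensional invariant space of sections.

(ii) \emph{The groups $\mathrm{Ext}^i$ vanish for $i>3$.} This holds because $X$ is smooth of dimension three. The covariant groups are the invariant parts of the ordinary ones, because $G$ is reductive.

(iii) \emph{Morphisms between trivial bundles are the local operators on Klein--Gordon fields, covariant in the second case.} The quadric is normal and the removed point has codimension three. Hence the regular functions on $X$ are the real polynomials in $k$ modulo $k^2+m^2$.

Recall that the Grothendieck group $K_0(\mathcal C)$ is generated by the classes $[B]$ of objects, with the relation $[B]=[B']+[B'']$ for each exact sequence $0\to B'\to B\to B''\to0$. Let $L\subset K_0(\mathcal C)$ be the subgroup generated by the trivial bundles.

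\begin{proposition}
If $[E]\in L$, then $E$ has a finite gauge formulation, covariant in the second case. It can be chosen so that $F(k)$ maps all of $V^0\otimes\C$ into $E(k)$.
\end{proposition}

Call a bounded complex of trivial bundles a \emph{finite complex}. A \emph{refinement} of a finite complex $P$ is a chain map $q:P'\to P$ from a finite complex which is a quasi-isomorphism, that is, induces isomorphisms on cohomology. The proof has four steps.

\medskip\noindent\emph{Step 1. Let $P$ be a finite complex, $g:P^j\to B$ a morphism and $B'\to B$ an epimorphism. There is a refinement $q$ such that $gq^j$ lifts to $B'$.}

Write $P^j=V\otimes\cO$ and regard $g$ as a morphism $\cO\to V^*\otimes B$. Let $Y$ be the fiber product of $\cO$ and $V^*\otimes B'$ over $V^*\otimes B$. The projection $Y\to\cO$ is onto. By (i) there is an epimorphism $W\otimes\cO\to Y$. The composite $\epsilon:W\otimes\cO\to\cO$ is onto, and $g\epsilon$ lifts to $V^*\otimes B'$ by construction.

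Since $\epsilon$ vanishes nowhere, contraction with it gives the exact Koszul complex
\[
0\to\Lambda^{\dim W}W\otimes\cO\to\dots\to\Lambda^2W\otimes\cO\to W\otimes\cO\xrightarrow{\ \epsilon\ }\cO\to0 .
\]
Omit the last $\cO$, place $W\otimes\cO$ in degree zero, and call the result $\Lambda$. Then $q=1\otimes\epsilon:P\otimes\Lambda\to P$ is a refinement. In degree $j$ it is the projection onto $P^j\otimes W$ followed by $\epsilon$, so $gq^j$ lifts.

\medskip\noindent\emph{Step 2. Let $\sigma:Z\to P$ be a quasi-isomorphism of bounded complexes, with $P$ finite. There is a finite complex $P'$ with a quasi-isomorphism $\tau:P'\to Z$.}

The mapping cone $C$ of $\sigma$ is bounded and exact. Let $f:P\to C$ be the canonical map. We show that $f$ becomes homotopic to zero after a refinement.

Suppose that $f^i=0$ for $i>j$, which is true for large $j$. Then $df^j=f^{j+1}d=0$, so $f^j$ takes values in the image of $C^{j-1}$. By Step 1, after a refinement we have $f^j=dh$ for some $h:P^j\to C^{j-1}$. The homotopic map $f-dh-hd$ vanishes in all degrees $i\ge j$. Since $C$ is bounded, finitely many repetitions give a refinement $q:P'\to P$ with $fq$ homotopic to zero.

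By the exact sequence of the mapping cone, $q$ is then homotopic to $\sigma\tau$ for some chain map $\tau:P'\to Z$. Both $q$ and $\sigma$ are quasi-isomorphisms, hence so is $\tau$.

\medskip\noindent\emph{Step 3. Let $\mathcal A$ be the full subcategory of the bounded derived category $D^b(\mathcal C)$ formed by the objects isomorphic to finite complexes. Then $\mathcal A$ is a triangulated subcategory, and every object of $D^b(\mathcal C)$ is a direct summand of an object of $\mathcal A$.}

A morphism $P\to M$ in $D^b(\mathcal C)$ is represented by chain maps $P\leftarrow Z\to M$, the first of which is a quasi-isomorphism. If $P$ is finite, Step 2 allows us to take $Z$ finite. When $M$ is finite too, the cone of $Z\to M$ is a finite complex. Thus $\mathcal A$ is closed under cones, and clearly also under shifts.

Now let $M$ be any bounded complex. By (i) it has a resolution $Q\to M$ by trivial bundles, bounded above. Let $Q_r$ be the finite complex formed by the terms of degree at least $-r$. For large $r$ there is a distinguished triangle
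\[
B[r]\to Q_r\to M\to B[r+1],\qquad B=\ker(Q^{-r}\to Q^{-r+1}).
\]
By (ii), the last map is zero once $r$ is large enough. Then $Q_r\cong M\oplus B[r]$.

\medskip\noindent\emph{Step 4. Conclusion.}

We use the following theorem of Thomason \cite[Theorem 2.1]{Tho}. Let $\mathcal D$ be an essentially small triangulated category, and $\mathcal A$ a full triangulated subcategory closed under isomorphisms. Suppose that each object of $\mathcal D$ is a direct summand of an object of $\mathcal A$. Then an object belongs to $\mathcal A$ if and only if its class lies in the image of $K_0(\mathcal A)$ in $K_0(\mathcal D)$.

In our case $K_0(D^b(\mathcal C))=K_0(\mathcal C)$, and the image is $L$. So $[E]\in L$ implies that $E$, placed in degree zero, belongs to $\mathcal A$. By Step 2 there is an actual chain map $P\to E$ from a finite complex which is a quasi-isomorphism. Its cone is a bounded exact complex of vector bundles. Such a complex splits locally, so it is exact at each $k\in\Sigma$. By (iii), the differentials of $P$ and the composite $F:P^0\to E\subset U\otimes\cO$ are local operators. They satisfy (\ref{def}), and the proposition is proved.

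\subsection{Evaluation of the criterion}

Consider first the covariant case. Since $X=G/H$, taking the fiber at $k_*$ identifies $\mathcal C$ with the category of finite-dimensional real algebraic representations of $H$. Hence $K_0(\mathcal C)$ is freely generated by the $[E_s]$, and a class is determined by its $U(1)$ character.

The subgroup $L$ contains the classes with the characters
\begin{equation}\label{gen}
\chi_0,\qquad \chi_j=\chi_{j/2}^2-\chi_{(j-1)/2}^2\quad(j=1,2,\dots),\qquad 2\chi_s\quad(s=\tfrac12,\tfrac32,\dots).
\end{equation}
They come from the real modules $(a,a)$ and from $\mathrm{Sym}^{2s}\C^2$ regarded as a real space. By (\ref{char}), each $e_s$ equals $\chi_s$ or $\chi_s-\chi_{s-1}$. Therefore
\begin{equation}\label{inL}
[E_j]\in L\quad\text{for integer }j,\qquad\quad 2[E_s]\in L\quad\text{for half-integer }s .
\end{equation}
Together with the proposition, this proves sufficiency in (a).

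Now forget the action of $G$. Exact sequences remain exact, so all relations between classes survive, and $L$ becomes $\mathbb Z[\cO]$. By (\ref{inL}), for integer $j$ we have $[E_j]=r_j[\cO]$, where $r_j=\dim E_j$. For $j\ge1$ and either kind of mass, (\ref{char}) gives $e_je_{1/2}=e_{j+1/2}+e_{j-1/2}$. Tensoring with a vector bundle is exact, hence
\begin{equation}
[E_{j+1/2}]+[E_{j-1/2}]=[E_j\otimes E_{1/2}]=r_j[E_{1/2}].
\end{equation}
Here $r_j=2$ for $m=0$, and $r_j=2j+1$ for $m>0$. Induction gives $[E_s]=c_s[E_{1/2}]$ for half-integer $s$, with $c_s$ as in (\ref{nu}). Thus
\begin{equation}
[E]\equiv\nu\,[E_{1/2}]\pmod L .
\end{equation}
By (\ref{inL}), this class lies in $L$ when $\nu$ is even. This proves sufficiency in (b).

\subsection{Termination of the spinorial tower}

Let $n$ be even. The proposition and (\ref{inL}) give a finite covariant formulation $(P,F)$ of $N^n$ with $\Delta_-F=0$. Let $t$ be the highest degree occurring in $P$. Choose an odd number $r>t+\ell$, and let $T$ be the part of $n$ copies of the tower lying in degrees $-r,\dots,0$.

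Since $r$ is odd, the first operator in $T$ is $\Delta_-$. By Section 2, the complex $T(k)$ has cohomology in only two degrees. One copy of $N(k)^n$ lies in degree $0$, and an unwanted copy lies in degree $-r$. We cancel the second copy by putting
\begin{equation}
V^j=T^j\oplus P^{j+r+1},\qquad d(u,w)=(du+Fw,\,-dw).
\end{equation}
Here $F$ maps $P^0$ to $T^{-r}$ and is zero on the other terms of $P$. The relations $\Delta_-F=0$ and $Fd=0$ give $d^2=0$.

This complex is the mapping cone of $F$. At each $k$, the map $F$ takes the only cohomology of $P(k)$ isomorphically onto the unwanted cohomology of $T(k)$. By the long exact sequence, only $N(k)^n$ in degree $0$ remains. The added fields have degrees at most $t-r-1<-\ell$. So there are no constraints, and the wave function and the gauge transformations are still given by (\ref{pot}). This completes the proof of Theorem 1.

\section{Remarks}

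{\bf 1.} The theorem concerns formulations in which every variable is a free real solution of the Klein--Gordon equation before the operators $d_j$ are applied, as are $w_\pm$ and $\chi_\pm$ in \cite{A1}. The Dirac equation itself may be imposed on such a variable as a constraint. It then satisfies the infinite chain of identities $\Delta_+\Delta_-=0$, $\Delta_-\Delta_+=0,\dots$, in agreement with (c). The constructions in Section 5 are existence proofs. We have not determined the smallest finite formulation of two massless Majorana particles, and we make no claim about Lagrangians or interactions.

\medskip\noindent{\bf 2.} The impossibility in (c) does not depend on defining equivalence through modes. Suppose that a finite system $(V^j,d_j,F)$ is instead exact on all smooth fields in nonzero degrees, and that $F$ identifies the gauge classes with the smooth solutions of $n$ Dirac equations. We may even allow these conditions to fail by finite-dimensional spaces.

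By the Ehrenpreis--Malgrange--Palamodov theorem, $C^\infty(\R^4)$ is an injective cogenerator over the ring $\R[\partial]$ \cite{Obe}. Hence each of these exceptional spaces has the form $\mathrm{Hom}(M,C^\infty)$, where $M$ is the corresponding homology, kernel or cokernel of the transposed polynomial matrices. Every point in the support of $M$ supplies an exponential solution, so the supports are finite. Away from them, the transposed complex has a single homology module, the locally free one dual to $N^n$. It therefore splits locally, and (\ref{def}) holds for all but finitely many $k$. Choosing a sphere (\ref{sphere}) which avoids these points, we again find that $n$ is even.

\medskip\noindent{\bf 3.} The gauge structure and its obstruction are the same for massive and massless Majorana particles. The two cases differ in the possibility of covariant gauge fixing. For $m>0$, the condition $\Delta_-\phi=0$ selects the unique representative $\phi=\psi/2m$. For $m=0$, a complete covariant linear gauge condition would select an $H$-invariant complement to $N(k_*)$ in $S$. The translations in $H$ act trivially on $N(k_*)$ and on $S/N(k_*)\cong N(k_*)$, so they would act trivially on $S$. This is false, because $G$ acts faithfully on $S$.

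\medskip\noindent{\bf 4.} The invariant $\nu$ differs from the Chern number $-2h$ of a single helicity, discussed in \cite{PQ}. Over physical momenta of positive energy the complex bundle $N$ is topologically trivial. The massive shell is contractible, and on the light cone the Chern numbers of the two helicities cancel. The obstruction appears on the real exponential modes, which a local operator cannot ignore.

\medskip\noindent{\bf 5.} Conditions (a) and (b) are not equivalent. A massive neutral particle of spin $\frac32$ has $\nu=2$, and so does a massless multiplet with one particle of spin $\frac12$ and one of spin $\frac32$. Each of these systems has a finite local formulation, but no finite covariant one.

\begin{thebibliography}{99}
\bibitem{A1} H. Arod\'z, \emph{Relativistic quantum mechanics of the Majorana particle}, arXiv:2002.07482.
\bibitem{A2} H. Arod\'z, \emph{Axial momentum for the relativistic Majorana particle}, arXiv:1805.03016.
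\bibitem{A3} H. Arod\'z and Z. \'Swierczy\'nski, \emph{Relativistic quantum mechanics of the Majorana particle: quaternions, paired plane waves, and orthogonal representations of the Poincar\'e group}, arXiv:1910.13920.
\bibitem{A4} H. Arod\'z, \emph{Axial momentum and quantization of the Majorana field}, arXiv:2202.05133.
\bibitem{Pen} R. Penrose, Proc. Roy. Soc. London A {\bf 284} (1965) 159.
\bibitem{EPW} M. G. Eastwood, R. Penrose and R. O. Wells, Commun. Math. Phys. {\bf 78} (1981) 305.
\bibitem{FG} R. P. Feynman and M. Gell-Mann, Phys. Rev. {\bf 109} (1958) 193.
\bibitem{Esp} J. Espin, \emph{Second-order fermions and the Standard Model}, PoS (CORFU2014) 095.
\bibitem{Sie} W. Siegel, \emph{Introduction to string field theory}, arXiv:hep-th/0107094.
\bibitem{AGT} K. Alkalaev, M. Grigoriev and I. Tipunin, \emph{Massless Poincar\'e modules and gauge invariant equations}, arXiv:0811.3999.
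\bibitem{MS} N. Marcus and J. H. Schwarz, Phys. Lett. B {\bf 115} (1982) 111.
\bibitem{Eis} D. Eisenbud, Trans. Amer. Math. Soc. {\bf 260} (1980) 35.
\bibitem{Swa} R. G. Swan, Ann. of Math. {\bf 122} (1985) 113.
\bibitem{TT} R. W. Thomason and T. Trobaugh, in \emph{The Grothendieck Festschrift}, vol. III, Birkh\"auser, 1990, p. 247.
\bibitem{Tho} R. W. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. {\bf 105} (1997) 1.
\bibitem{Mil} J. W. Milnor and J. D. Stasheff, \emph{Characteristic Classes}, Princeton University Press, 1974.
\bibitem{Obe} U. Oberst, \emph{Multidimensional constant linear systems}, Acta Appl. Math. {\bf 20} (1990) 1.
\bibitem{PQ} E. Palmerduca and H. Qin, \emph{Helicity is a topological invariant of massless particles: $C=-2h$}, arXiv:2407.03494.
\end{thebibliography}

\end{document}
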